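# Sharp thresholds for the stabilization of localized modes in the Gross–Pitaevskii equation with a parabolic trap and a nonlinear lattice pseudopotential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider localized modes (LMs) that bifurcate from the $n$th level of a parabolic trap in the one-dimensional Gross–Pitaevskii equation with the nonlinear pseudopotential $\pm\cos\Omega x$. Alfimov, Gegel, Lebedev, Malomed and Zezyulin found that these modes are linearly stable if $\Omega$ exceeds some threshold $\Omega_n$ and the norm is small enough. We make both conditions sharp. We prove that: (i) $\Omega_n\le(4+2\sqrt2)\sqrt n+\sqrt{2/n}$ for every $n\ge1$, and the same bound holds for a broad class of zero-mean lattices; (ii) the optimal threshold is $\Omega_n=(4+2\sqrt2)\sqrt n-\kappa n^{-1/6}+o(n^{-1/6})$, where $\kappa\approx2.49$ is given by the first zero of the Airy function; (iii) for large $n$, the transition from predominant instability to predominant stability occurs earlier, at $\Omega\sim4\sqrt{2n}$; (iv) for the lattice $\cos\Omega x$ with large $\Omega$, each excited branch first loses stability at a norm asymptotic to $C_n\Omega^{4n+4}e^{-\Omega^2/8}$, with an explicit $C_n$.

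## 1. Introduction

An optically induced Feshbach resonance can modulate the scattering length of a Bose–Einstein condensate on a scale much shorter than the size of the cloud [2]. In the Gross–Pitaevskii equation, the modulation appears as a periodic coefficient of the cubic term, known as a nonlinear lattice pseudopotential (see the review [3]).

Such a lattice strongly affects the excited states of a parabolic trap. The trap levels are equidistant, so the linearization about the $n$th state has $n$ positive double eigenfrequencies in the linear limit. Each of them may produce an instability. A criterion for their splitting was given in Ref. [4]. Dark solitons in a trap with a nonlinear lattice were studied in Refs. [5, 6], and Ref. [6] showed that the lattice can remove the instability of the two-soliton state near the linear limit.

The closest work is that of Alfimov, Gegel, Lebedev, Malomed and Zezyulin [1]. For the zero-mean lattice $\cos\Omega x$, they found that every branch is stable at small amplitude once $\Omega$ exceeds some $\Omega_n$. Their argument takes $\Omega\to\infty$ at fixed $n$, and it estimates neither $\Omega_n$ nor the admissible amplitude. They also described the shapes of the modes by a formally averaged quintic equation (for averaging in nonlinear lattices, see also Ref. [7]). We know of no bound on $\Omega_n$ for general $n$, and of no analytical result on the range of norms over which this stabilization persists.

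In this paper we obtain both. Theorem 1 gives an explicit threshold for all $n$, Theorems 2 and 3 locate the two critical frequencies, and Theorem 4 gives the critical norm. The frequency results rest on a monotonicity property of Fourier transforms of products of four Hermite functions. The norm result rests on an expansion that is uniform in $\Omega$.

Section 2 sets up the problem, and Section 3 reduces it to $2\times2$ matrices. Sections 4 and 5 treat the thresholds in the frequency and in the norm. Section 6 concludes.

## 2. The model and setup

We study the equation
$$i\Psi_t=H\Psi-P(x)|\Psi|^2\Psi,\qquad H=-\partial_x^2+x^2,\tag{1}$$
where $P$ is real, bounded and $2\pi/\Omega$-periodic, with zero mean. The main example is $P=\sigma\cos\Omega x$, $\sigma=\pm1$. An LM is a solution $e^{-i\mu t}u(x)$ with real decaying $u$. Its norm is $N=\int u^2$. Integrals without limits are over $\mathbb R$.

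Linearizing with $\Psi=e^{-i\mu t}(u+\Theta_1e^{-i\omega t}+\bar\Theta_2e^{i\bar\omega t})$ gives $\mathbf L\Theta=\omega\Theta$, where
$$\mathbf L=\sigma_3(H-\mu)-Pu^2\mathbf K,\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \mathbf K=\begin{pmatrix}2&1\\-1&-2\end{pmatrix}.\tag{2}$$
The spectrum is discrete and symmetric under $\omega\to-\omega$. As in Ref. [1], the LM is called *stable* if all $\omega$ are real, and *unstable* otherwise.

Let $h_j$ be the normalized Hermite functions and $R_j=\sqrt{2j+1}$, so that $Hh_j=R_j^2h_j$. We use the following classical facts [10, §8.22; 11, §1.9]. First, $|h_j|\le1$ and
$$h_j'=-xh_j+\sqrt{2j}\,h_{j-1}=xh_j-\sqrt{2j+2}\,h_{j+1},\tag{3}$$
$$\int h_jh_{j+k}e^{i\xi x}dx=i^k\sqrt{\frac{j!}{(j+k)!}}\;y^{k/2}e^{-y/2}L_j^{(k)}(y),\qquad y=\xi^2/2,\tag{4}$$
where $L_j^{(k)}$ are the Laguerre polynomials. Second, uniformly for $x/R_j$ in compact subsets of $(-1,1)$,
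$$h_j=\sqrt{\frac2{\pi k_j}}\,\big[\cos\phi_j+O(1/j)\big],\quad k_j(x)=\sqrt{R_j^2-x^2},\quad \phi_j(x)=\int_x^{R_j}k_j-\frac\pi4.\tag{5}$$
Third, the functions $\ell_j(\xi)=(-1)^je^{-\xi^2/4}L_j(\xi^2/2)$ satisfy $|\ell_j|\le1$ and, locally uniformly in $t$,
$$R_j^{2/3}\,\ell_j(2R_j+R_j^{-1/3}t)\to\mathrm{Ai}(t),\qquad j\to\infty.\tag{6}$$

## 3. Small-amplitude localized modes: asymptotic analysis

### 3.1. Branches of solutions

Let $X_\pm$ be the spaces with norms $\|f\|_\pm^2=\langle H^{\pm1}f,f\rangle$. The space $X_+$ is an algebra. Put
$$u=\varepsilon v,\qquad \langle v,h_n\rangle=1,\qquad Q=\Omega P,\qquad \eta=\varepsilon^2/\Omega .$$
The stationary equation becomes $(H-\mu)v=\eta Qv^3$.

All constants in Section 3 depend only on $n$ and on a bound for the multiplication operator $Q:X_+\to X_-$. For $P=\sigma\cos\Omega x$ they are therefore *independent of* $\Omega$, because
$$\Big|\int Qfg\Big|=\Big|\int\sin(\Omega x)(fg)'\Big|\le2\|f\|_+\|g\|_+ .$$

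At $\eta=0$ the linearized map $(w,\nu)\mapsto(H-R_n^2)w-\nu h_n$, with $w\perp h_n$, is an isomorphism onto $X_-$ that does not involve $Q$. The analytic implicit function theorem gives a branch $\Gamma_n$ for $\eta<\eta_0$. On it, in $X_+\times\mathbb R$,
$$v=h_n+\eta v_1+O(\eta^2),\qquad \mu=R_n^2+\eta\mu_1+\eta^2\mu_2+O(\eta^3),$$
$$\mu_1=-\int Qh_n^4,\qquad v_1=(H-R_n^2)^{-1}Qh_n^3,\qquad \mu_2=-3\int Qh_n^3v_1.\tag{7}$$
Here and below, the inverse of a self-adjoint operator is taken to be zero on its kernel. Note that $N=\varepsilon^2(1+O(\eta^2))$.

### 3.2. The stability criterion

We have $\mathbf L=\mathbf L_0+\eta V_1+\eta^2V_2+O(\eta^3)$ as a map $X_+^2\to X_-^2$, where
$$\mathbf L_0=\sigma_3(H-R_n^2),\quad V_1=-\mu_1\sigma_3-Qh_n^2\mathbf K,\quad V_2=-\mu_2\sigma_3-2Qh_nv_1\mathbf K .$$
In the disc $|\omega|\le2n+1$, the spectrum of $\mathbf L_0$ consists of the double eigenvalues $2m$, $|m|\le n$. Their eigenvectors are $(h_{n+m},0)$ and $(0,h_{n-m})$. By the Neumann series for the resolvent, the spectrum of $\mathbf L$ in this disc consists, for small $\eta$, of two eigenvalues near each $2m$. The Riesz projectors change by $O(\eta)$ on $X_+^2$.

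The eigenvalues outside the disc are real. Indeed, a corresponding eigenvector $\Theta$ is annihilated by the projector of the disc. Its components along $h_0,\dots,h_{2n}$ are therefore $O(\eta)\|\Theta\|_+$, and
$$\omega\langle\sigma_3\Theta,\Theta\rangle=\langle\sigma_3\mathbf L\Theta,\Theta\rangle\ge\big(\tfrac12-O(\eta)\big)\|\Theta\|_+^2>0 .$$
Both eigenvalues near zero vanish, since $\mathbf L(u,-u)^T=0$ and the spectrum is symmetric.

It remains to consider $m=1,\dots,n$. Let $\Pi$ be the unperturbed projector at $2m$, and let $\mathbf S=(\mathbf L_0-2m)^{-1}$. The perturbed invariant subspace is the graph of $-\eta\mathbf SV_1+O(\eta^2)$ over the range of $\Pi$ [12, Ch. II]. On it, $\mathbf L$ is represented by the real matrix
$$M_m=2m+\eta\,\Pi V_1\Pi+\eta^2\,\Pi(V_2-V_1\mathbf SV_1)\Pi+O(\eta^3).\tag{8}$$
The LM is stable exactly when $M_1,\dots,M_n$ all have real eigenvalues.

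The first-order term is
$$\eta\,\Pi V_1\Pi=\varepsilon^2\begin{pmatrix}a_n-2a_{n+m}&-b_m\\ b_m&2a_{n-m}-a_n\end{pmatrix},\quad a_j=\int Ph_n^2h_j^2,\quad b_m=\int Ph_n^2h_{n+m}h_{n-m}.\tag{9}$$
Its discriminant is $4\varepsilon^4(d_m^2-b_m^2)$, where $d_m=a_{n+m}+a_{n-m}-a_n$.

Call $\Gamma_n$ *initially stable* (*initially unstable*) if all its LMs of sufficiently small norm are stable (unstable). We have recovered the criterion of Refs. [1, 4]:
$$\begin{aligned}&|d_m|>|b_m|\text{ for all }m=1,\dots,n&&\Rightarrow\quad\Gamma_n\text{ is initially stable},\\ &|d_m|<|b_m|\text{ for some }m&&\Rightarrow\quad\Gamma_n\text{ is initially unstable}.\end{aligned}\tag{10}$$

The couplings $b_m$ can be expressed through the $a_j$. By (4), the Fourier transform of $h_{n+m}h_{n-m}$ is $e^{-y/2}$ times a polynomial of degree $n$ in $y$, and it has unit norm in $L^2((0,\infty),dy)$. The transforms of $h_0^2,\dots,h_n^2$ form an orthonormal basis of the functions of this form. Hence
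$$b_m=\sum_{j=0}^nc_ja_j,\qquad \sum_{j=0}^nc_j^2=1,\qquad c_n=\frac{n!}{\sqrt{(n+m)!\,(n-m)!}},\tag{11}$$
where $c_n$ is read off from the leading coefficients. For $m=n$, the identity $y^n=n!\sum_j(-1)^j\binom njL_j(y)$ gives
$$b_n=\binom{2n}n^{-1/2}\sum_{j=0}^n\binom nj(-1)^{n+j}a_j.\tag{12}$$

## 4. Thresholds in the lattice frequency

The criterion (10) does not depend on the sign of $P$. Unless stated otherwise, we take $P=\cos\Omega x$ in this section. We put
$$A_j(\Omega)=(-1)^{n+j}\int h_n^2h_j^2\cos(\Omega x)\,dx,\qquad \Omega_n^*=(4+2\sqrt2)\sqrt n+\sqrt{2/n}.$$
Note that $|A_j|\le1$ for real $\Omega$.

### 4.1. Monotonicity of the overlap integrals

Set $e_{2j}=h_j^2$, $e_{2j-1}=h_jh_{j-1}$ and $s_{2j}=s_{2j-1}=\sqrt{2j}$. Set also $r_{2j}=0$ and $r_{2j-1}=(2j)^{-1/2}\sum_{l<j}h_l^2$. The Christoffel–Darboux formula reads
$$\sum_{l<j}h_l^2=j(h_j^2+h_{j-1}^2)-\sqrt{2j}\,xh_jh_{j-1}.$$
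Together with (3), it gives
$$(2x+\partial_x)e_p=2s_pe_{p-1}-2r_p,\qquad(2x-\partial_x)e_p=2s_{p+1}e_{p+1}-2r_p.\tag{13}$$

Consider the real symmetric array
$$E(p,q)=(-i)^{p+q}\int e_pe_q\,e^{i\Omega x}dx,\qquad\text{so that}\quad A_j=E(2j,2n).$$
Write $(e_pe_q)'=e_p(2x+\partial_x)e_q-e_q(2x-\partial_x)e_p$, multiply by $e^{i\Omega x}$ and integrate. By (13),
$$\tfrac\Omega2E(p,q)=s_{p+1}E(p+1,q)+s_qE(p,q-1)+T(p,q)-T(q,p).\tag{14}$$
Here $T(p,q)=0$ for even $p$, while for odd $p$
$$T(p,q)=s_{p+1}^{-1}\big[E(p-1,q)-E(p-3,q)+\dots\pm E(0,q)\big].$$

Suppose that an integer $J\ge n\ge1$ satisfies
$$\Omega/2\ge\sqrt{2J}+\sqrt{2n}+1/\sqrt{2n}.\tag{15}$$
We claim that *in the rectangle $0\le p\le2J$, $0\le q\le2n$, the array $E$ is positive and nondecreasing in each index.*

We use induction on $p+q$, starting from $E(0,0)=e^{-\Omega^2/8}/\sqrt{2\pi}>0$. Suppose the claim holds up to the level $p+q$. The alternating sums then have nonincreasing terms, so
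$$0\le T(p,q)\le E(p,q)/s_{p+1},\qquad0\le T(q,p)\le E(p,q)/s_{q+1}.\tag{16}$$
Thus (14) yields
$$s_{p+1}E(p+1,q)\ge\big(\Omega/2-s_q-1/s_{p+1}\big)E(p,q),\tag{17}$$
and the term $1/s_{p+1}$ may be omitted for even $p$. The function $s+1/s$ increases for $s\ge1$. Hence, by (15), the bracket is at least $s_{p+1}$ when $p<2J$, and $E(p+1,q)\ge E(p,q)$. Exchanging the indices gives $E(p,q+1)\ge E(p,q)$ for $q<2n$. This proves the claim.

Now apply (17) with $q=2n$ and $p=2j-2,\,2j-1$. With $w=\sqrt{2J}+1/\sqrt{2n}$, we get $A_j/A_{j-1}\ge w(w-1/\sqrt{2j})/(2j)$. This lower bound decreases with $j$. Therefore, under (15),
$$A_0>0,\qquad\frac{A_j}{A_{j-1}}\ge\frac{2J+\sqrt{J/n}}{2\max(j,n)},\qquad1\le j\le J.\tag{18}$$

### 4.2. An explicit threshold for every branch

Let $\Omega\ge\Omega_n^*$, which is (15) with $J=2n$. By (18), $A_0<\dots<A_{2n}$, and $A_j\ge2A_{j-1}$ for $j\le n$. The Cauchy–Schwarz inequality in (11) gives $|b_m|\le(2/\sqrt3)A_n<1.155A_n$. Moreover,
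$$|d_m|=A_{n+m}+A_{n-m}-(-1)^mA_n .$$
There are three cases.

* If $m$ is odd, then $|d_m|-|b_m|\ge0.84A_{n+m}$.
* If $m$ is even and $n\ge3$, then $|d_m|-|b_m|\ge A_{n+m}-2.155A_n$. By (18),
$$\frac{A_{n+m}}{A_n}\ge\frac{(4n+\sqrt2)^2}{4(n+1)(n+2)}\ge2.249,$$
since the middle expression increases with $n$.
* If $m=n=2$, then (18) gives $A_4\ge1.846A_2$ and $A_1\le0.425A_2$. By (12), $b_2=(A_2+2A_1+A_0)/\sqrt6$. Hence $|d_2|-|b_2|\ge A_4-1.756A_2$.

In all cases,
$$|d_m|-|b_m|\ge A_{n+m}/25,\qquad|d_m|+|b_m|\le4A_{n+m}.\tag{19}$$

This margin allows us to include higher harmonics. For even $p,q$, (13) gives $(4x+\partial_x)(e_pe_q)=2s_pe_{p-1}e_q+2s_qe_pe_{q-1}$. Taking the Fourier transform and using the monotonicity of $E$, we find for $j\le2n$
$$4A_j'+\Omega A_j\le2(\sqrt{2j}+\sqrt{2n})A_j\le\Omega_n^*A_j .$$
Integration gives $A_j(k\Omega)\le e^{-(k-1)^2\Omega^2/8}A_j(\Omega)$ for $k\ge1$.

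Let $P$ now be a general zero-mean lattice, with Fourier coefficient $P_k$ at $\cos k\Omega x$. Its sine terms drop out of (9) by parity. Applying (19) to each harmonic, we obtain
$$|d_m|-|b_m|\ge A_{n+m}(\Omega)\Big[\frac{|P_1|}{25}-4\sum_{k\ge2}|P_k|e^{-(k-1)^2\Omega^2/8}\Big].$$
Since $\Omega\ge\Omega_1^*=4+3\sqrt2$, we have $\sum_{k\ge2}e^{-(k-1)^2\Omega^2/8}<2.1\cdot10^{-4}$. By (10), we have proved the following.

**Theorem 1.** *Let $n\ge1$ and $\Omega\ge(4+2\sqrt2)\sqrt n+\sqrt{2/n}$. Then $\Gamma_n$ is initially stable for $P=\pm\cos\Omega x$. The same holds for every bounded zero-mean lattice of period $2\pi/\Omega$ with*
$$100\sum_{k\ge2}|P_k|e^{-(k-1)^2\Omega^2/8}<|P_1| ,$$
*in particular whenever $P_1\ne0$ and $|P_k|\le40|P_1|$ for all $k$.*

At $\Omega=16$ the theorem covers $n\le5$, the branches tabulated in Ref. [1]. At $\Omega=100$, the value estimated there for the experiment [2], it covers all $n\le214$.

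### 4.3. Frequencies above $4\sqrt{2n}$

Fix $0<\delta<1/10$, let $n$ be large, and let $4(1+\delta)\sqrt{2n}\le\Omega\le\Omega_n^*$. The constants $c,C>0$ may depend on $\delta$. Let $J$ be the largest integer satisfying (15), so that $(1+4\delta)n\le J\le2n$. By (18), $A_j\ge(1+\delta)A_{j-1}$ for $j\le(1+2\delta)n$. Using $|A_j|\le1$ and (11), we get
$$0<A_{n-m}\le A_n\le e^{-cn},\qquad|b_m|\le CA_n.\tag{20}$$

*Blocks with $n+m\le J$.* We show that $|d_m|>|b_m|$ for all these blocks. For $m$ larger than some $m_0(\delta)$, this follows from (20) and $A_{n+m}\ge(1+\delta)^{m_0}A_n$.

For $m\le m_0$, consider the points of the rectangle within a bounded distance of $(2n,2n)$. By (14), (16) and monotonicity, $E=O(A_n)$ at these points. Put $\zeta=\Omega/(2\sqrt{2n})\ge2+2\delta$. Up to errors $O(A_n/n)$, Eq. (14) and its transpose become
$$\zeta E(p,q)=E(p+1,q)+E(p,q-1),\qquad\zeta E(p,q)=E(p,q+1)+E(p-1,q).$$
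The first relation at $(p-1,2n)$ and the second at $(p,2n-1)$ have the same right-hand side. Hence $E(p,2n-1)=E(p-1,2n)+O(A_n/n)$, and
$$E(p+1,2n)+E(p-1,2n)=\zeta E(p,2n)+O(A_n/n).$$
Writing $\zeta=2\cosh\gamma$, we conclude that $A_{n+m}+A_{n-m}=[2\cosh2m\gamma+O(1/n)]A_n$. In (11) we have $c_n=1-O(1/n)$, so $|b_m|\le[1+O(n^{-1/2})]A_n$. Since $\gamma$ is bounded away from zero, $|d_m|>|b_m|$.

*The remaining blocks.* By (20), after decreasing $c$,
$$\Gamma_n\text{ is initially stable if }|A_j(\Omega)|>e^{-cn}\text{ for all }J<j\le2n.\tag{21}$$
We now bound the measure of the set on which this condition fails.

Fix $j\in[n,2n]$. The frequencies in our range for which $j>J$ are covered by $O(\sqrt n)$ intervals $|\Omega-\Omega'|\le1$ with $4\sqrt{2n}\le\Omega'\le2R_n+2R_j$. For such an $\Omega'$, choose $x_0$ with $2k_n(x_0)+2k_j(x_0)=\Omega'$. Since $k_j\le k_n+\sqrt{2n}$, we have $k_n(x_0)\ge\sqrt{n/2}$. Thus (5) applies near $x_0$.

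Consider
$$W=\int h_n^2h_j^2\,e^{i\Omega'x-(x-x_0)^2/2}dx .$$
The region $|x-x_0|>\log n$ contributes $o(1/n)$. In the rest, insert (5) and expand $\cos^2\phi_n\cos^2\phi_j$ into nine exponentials. With a total error $o(1/n)$, we may freeze the amplitude, which is of order $1/n$, and replace the phases by their quadratic Taylor polynomials at $x_0$. The quadratic coefficients are bounded. Including $e^{i\Omega'x}$, the linear coefficient vanishes for one term and is at least $\sqrt{2n}$ for the other eight. Evaluating the Gaussian integrals gives $|W|\ge c/n$.

On the other hand,
$$|W|\le(2\pi)^{-1/2}\int|A_j(\Omega'+s)|e^{-s^2/2}ds .$$
Hence $|A_j(\Omega'')|\ge c/(2n)$ at some real $\Omega''$ with $|\Omega''-\Omega'|\le\log n$. The function $A_j$ is entire. For $|\mathrm{Im}\,\Omega|=y$, Eq. (4) gives
$$|A_j(\Omega)|\le e^{y^2/4}L_j(-y^2/2)\le e^{y^2/4+\sqrt{2j}\,y}.$$

We apply Cartan's minimum modulus theorem [13, Ch. I, Theorem 11]. It states that if $f(0)=1$ and $f$ is analytic with $|f|\le B$ in $|z|\le2er$, then, for $0<\epsilon<1$,
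$$\log|f(z)|\ge-\Big(2+\log\frac{3e}{2\epsilon}\Big)\log B$$
in $|z|\le r$, outside discs whose radii sum to at most $4\epsilon r$.

Take $f(z)=A_j(\Omega''+z)/A_j(\Omega'')$ and $r=2\log n$, so that $\log B\le C\sqrt n\log n$. Take $\epsilon=\exp(-c'\sqrt n/\log n)$ with $c'$ small. Then $|A_j|$ satisfies the bound in (21) outside the discs. Summing over $j$ and over the intervals, we find that the condition in (21) fails on a set of measure at most $\exp(-c''\sqrt n/\log n)$.

### 4.4. Frequencies below $4\sqrt{2n}$

Let $R=R_n$ and $\Omega=\xi R$, with $\xi$ in a compact set $\mathcal K\subset(0,2)\cup(2,4)$. Fix $m$ and let $n\to\infty$.

The turning points do not contribute to $d_m$ and $b_m$. To see this, take an even smooth $\chi$ with $\chi(y)=0$ for $|y|\le1-2\nu$ and $\chi(y)=1$ for $|y|\ge1-\nu$. For $j=n,n\pm m$, the function $h_j(Ry)$ is an eigenfunction of $-R^{-4}\partial_y^2+y^2$ with eigenvalue $1+O(1/n)$. By semiclassical ellipticity [14], it is localized on the unit circle of phase space up to errors $O(n^{-\infty})$. The Fourier transform of $\chi(x/R)h_j$ is therefore $O(n^{-\infty})$, in $L^1\cap L^2$, at frequencies larger than $3\sqrt\nu R$ in modulus. If $12\sqrt\nu<\min\mathcal K$, we may thus insert the factor $1-\chi^4(x/R)$ in (9) with an error $O(n^{-\infty})$.

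On the support of this factor, (5) applies. With $x=R\cos\theta$, we have $\phi_{n\pm m}=\phi_n\pm m\theta+O(1/n)$. Put $g=\cos2m\theta$. Up to $O(n^{-2})$,
$$h_n^2(h_{n+m}^2+h_{n-m}^2-h_n^2)=\frac{2g+1+4g\cos2\phi_n+(2g-1)\cos4\phi_n}{2\pi^2k_n^2},$$
$$h_n^2h_{n+m}h_{n-m}=\frac{2g+1+2(1+g)\cos2\phi_n+\cos4\phi_n}{2\pi^2k_n^2}.$$
After multiplication by $e^{i\Omega x}$, the term $\cos k\phi_n$, $k=2,4$, has nondegenerate stationary points when $\xi<k$. They lie at $\theta_k=\arcsin(\xi/k)$ and $\pi-\theta_k$. The stationary phase formula gives, uniformly on $\mathcal K$,
$$R^2d_m=(2g_4-1)Z_4+2g_2Z_2+o(1),\qquad R^2b_m=Z_4+(1+g_2)Z_2+o(1).\tag{22}$$
Here $g_k=\cos2m\theta_k$ and $Z_k=C_k(\xi)\cos(R^2\Phi_k(\xi)+\gamma_k)$. The amplitudes $C_k$ are positive and continuous, $\Phi_k'=\cos\theta_k$, and $Z_k$ does not depend on $m$. For $\xi>2$, all terms with index 2 are omitted.

The analytic functions $1,\theta_2(\xi),\theta_4(\xi)$ are linearly independent. Hence the numbers $\pi,\theta_2,\theta_4$ are rationally independent for all but countably many $\xi$. For such $\xi$ and any $\epsilon>0$, Kronecker's theorem provides an $m$ with $|2g_4-1|+|g_2|<\epsilon$. Outside a subset of $\mathcal K$ of measure $\epsilon$, finitely many $m$ suffice. For the chosen $m$, (22) gives
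$$R^2(|b_m|-|d_m|)\ge|Z_2+Z_4|-C_{\mathcal K}\epsilon-o(1).$$

Divide $\mathcal K$ among intervals of length $R^{-2}$ and rescale each to unit length. On each of them, $Z_2+Z_4$ is within $o(1)$ of one cosine or of a sum of two cosines with distinct positive frequencies. These functions lie in a compact family of nonzero analytic functions. The measures of their sublevel sets therefore tend to zero uniformly with the level.

Let $n\to\infty$, then $\epsilon\to0$, and then let $\mathcal K$ exhaust $(0,2)\cup(2,4)$. Combining the outcome with Section 4.3 and Theorem 1, we obtain the following.

**Theorem 2.** *Let $P=\pm\cos\Omega x$.*

*(a) The fraction of $\Omega\in(0,4\sqrt{2n})$ for which $\Gamma_n$ is initially unstable tends to one as $n\to\infty$.*

*(b) For every $\delta>0$ there is $c>0$ such that, for large $n$, $\Gamma_n$ is initially stable for all $\Omega\ge4(1+\delta)\sqrt{2n}$ outside a set of measure at most $\exp(-c\sqrt n/\log n)$.*

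### 4.5. The last instability window

Let $\Omega_n$ be the smallest number such that $\Gamma_n$ is initially stable for all $\Omega>\Omega_n$. To locate it, we use the representation $2\pi A_j=\ell_n*\ell_j$, which follows from (4).

We first need the bound
$$|\ell_j(\xi)|\le Cj^{-1/3}\min(1,e^{-t})\qquad\text{for }\ \xi=2R_j+R_j^{-1/3}t\ge R_j.\tag{23}$$
The function $Y=\sqrt\xi\,\ell_j$ solves $Y''+qY=0$, where $q=R_j^2+1/(4\xi^2)-\xi^2/4$ is decreasing. The successive maxima of $|Y|$ therefore increase, because $Y^2+Y'^2/q$ is nondecreasing where $q>0$. By (6), for large $j$ one such maximum lies in $-2<t<0$, and (23) follows for $t\le1$. For $t\ge1$ we have $q\le-R_j^{2/3}$, and the maximum principle gives the factor $e^{-t}$.

Now let $2n-Cn^{1/3}\le j\le2n$ and $\Omega=2R_n+2R_j+sn^{-1/6}$, with $s$ bounded. Where (23) does not apply to one factor of the convolution, the other factor lies far beyond its turning point. This region contributes $O(e^{-cn^{2/3}})$. Elsewhere, (6) and (23) permit dominated convergence. Uniformly in $j$ and $s$,
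$$n^{5/6}A_j\to C'\int\mathrm{Ai}(2^{1/6}t)\,\mathrm{Ai}\big(4^{1/6}(s-t)\big)\,dt=C''\mathrm{Ai}(s/\lambda),\qquad\lambda^3=\frac1{\sqrt2}+\frac12,\tag{24}$$
with $C',C''>0$. The equality holds because the Fourier transform of $\mathrm{Ai}$ is $e^{ik^3/3}$.

Let $-z_1=-2.338\ldots$ be the largest zero of $\mathrm{Ai}$, and put $\kappa=\lambda z_1$. Write $\Omega=2R_n+2R_{2n}+sn^{-1/6}$, and fix a small $\epsilon>0$.

Suppose that $s\ge-\kappa+\epsilon$ and $\Omega\le\Omega_n^*$. Then $J\ge2n-Cn^{1/3}$. For $J<j\le2n$, the variable in (24) equals $s+2n^{1/6}(R_{2n}-R_j)$, which is bounded and at least $-\kappa+\epsilon$. Hence $A_j\ge cn^{-5/6}$, and $\Gamma_n$ is initially stable by (21). Larger $\Omega$ are covered by Theorem 1.

Conversely, (20) gives $(-1)^nd_n=A_{2n}+O(e^{-cn})$. By (24), $d_n$ changes sign between $s=-\kappa-\epsilon$ and $s=-\kappa+\epsilon$. At a zero of $d_n$ in this interval, $b_n>0$ by (12) and (18). There $\Gamma_n$ is initially unstable by (10).

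Since $2R_n+2R_{2n}=(4+2\sqrt2)\sqrt n+O(n^{-1/2})$, we have proved the following.

**Theorem 3.** *For $P=\pm\cos\Omega x$, the optimal threshold satisfies*
$$\Omega_n=(4+2\sqrt2)\sqrt n-z_1\Big(\frac{1+\sqrt2}2\Big)^{1/3}n^{-1/6}+o(n^{-1/6}),\qquad n\to\infty .$$
*In particular, the bound of Theorem 1 exceeds the optimal threshold by only $O(n^{-1/6})$.*

## 5. Thresholds in the norm

We now fix $n$, take $P=\sigma\cos\Omega x$, and let $\Omega\to\infty$. The first-order term (9) is exponentially small, so the next term of (8) must be kept.

### 5.1. The second-order matrix

For a fixed Schwartz function $f$ and a fixed real $\nu$,
$$(H-\nu)(\Omega^{-2}Qf)=Qf+\sigma\big[2\sin(\Omega x)f'+\Omega^{-1}\cos(\Omega x)(H-\nu)f\big].$$
An integration by parts shows that the bracket is $O(1/\Omega)$ in $X_-$. Hence $(H-\nu)^{-1}Qf=\Omega^{-2}Qf+O(1/\Omega)$ in $X_+$. Since $Q:X_+\to X_-$ is uniformly bounded, for Schwartz $g$ we get
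$$\langle Qg,(H-\nu)^{-1}Qf\rangle=\tfrac12\int fg+O(1/\Omega).\tag{25}$$

Put
$$I_n=\int h_n^6,\qquad\alpha_j=\int h_n^4h_j^2,\qquad\beta_m=\int h_n^4h_{n+m}h_{n-m}.$$
The terms with $\mu_1$ drop out of $\Pi V_1\mathbf SV_1\Pi$, because $\sigma_3$ commutes with $\Pi$. By (7) and (25), the coefficient of $\eta^2$ in (8) is, up to $O(1/\Omega)$,
$$\Pi\Big[\tfrac32I_n\sigma_3-h_n^4\big(\mathbf K+\tfrac12\mathbf K\sigma_3\mathbf K\big)\Big]\Pi=\frac32\begin{pmatrix}I_n-3\alpha_{n+m}&-2\beta_m\\2\beta_m&3\alpha_{n-m}-I_n\end{pmatrix}.\tag{26}$$
This is the matrix associated with the averaged quintic equation of Ref. [1].

### 5.2. Signs of the sixth-order integrals

We need (26) only for $m=1,2$. Its entries also occur in the Hessian, at $h_n$, of the functional
$$\mathcal F(f)=\frac1\pi\int_0^\pi\!\!\int|e^{-itH}f|^6\,dx\,dt .$$
This functional is a constant multiple of the Strichartz functional $\iint|e^{it\partial_x^2}f|^6dx\,dt$ [8, 9]. It is therefore invariant under translations and $L^2$-preserving dilations. Its Hessians at the Hermite functions were studied by Wayne and Zharnitsky [8].

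Time averaging shows that $h_n$ is a critical point of $\mathcal F-3I_n\|f\|_{L^2}^2$. It also shows that the second variation splits into blocks, whose value on real $ph_{n+m}+qh_{n-m}$ is proportional to
$$(3\alpha_{n+m}-I_n)p^2+4\beta_mpq+(3\alpha_{n-m}-I_n)q^2 .$$
By invariance, $h_n'$ and $2xh_n'+h_n$ lie in the kernel of the Hessian. By (3), they are proportional to $\rho_+h_{n+m}-\rho_-h_{n-m}$ with $m=1$ and $m=2$ respectively, where
$$\rho_+^2=(n+m)!/n!,\qquad\rho_-^2=n!/(n-m)!\qquad(\rho_-=0\text{ if }n<m).$$
Thus, for $m=1,2$,
$$\rho_+^2(3\alpha_{n+m}-I_n)=2\rho_+\rho_-\beta_m=\rho_-^2(3\alpha_{n-m}-I_n)=:G_{n,m}.\tag{27}$$
We now compute $G_{n,m}$ and show that it is positive for all $n\ge m$.

Let $[k,l]=\int x^kh_n^lh_{n-1}^{6-l}$ and $D_n=I_{n-1}-I_n$. Integrating the derivative of $x^kh_n^lh_{n-1}^{6-l}$ and using (3), we get
$$k[k-1,l]+(6-2l)[k+1,l]+\sqrt{2n}\,\big(l[k,l-1]-(6-l)[k,l+1]\big)=0 .$$
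The cases $(k,l)=(0,3),(0,5),(0,1)$ give $[0,2]=[0,4]=:K_n$ and
$$4[1,5]=\sqrt{2n}\,(5K_n-I_n),\qquad4[1,1]=\sqrt{2n}\,(5K_n-I_{n-1}).$$
The cases $(1,4),(1,2),(2,3)$ then give
$$2[2,4]=(7n+1)K_n+nI_n-6n^2D_n,\qquad2[2,2]=(7n-1)K_n+nI_{n-1}-6n^2D_n .$$

For $m=1$ we have $\alpha_{n-1}=K_n$ and $\alpha_{n+1}=K_{n+1}$, so (27) reads $3(n+1)K_{n+1}-3nK_n=I_n$. With $\Sigma_n=\sum_{j<n}I_j$, this gives $3nK_n=\Sigma_n$ and
$$G_{n,1}=\Sigma_n-nI_n.\tag{28}$$

For $m=2$, square the recurrences
$$\sqrt{2n-2}\,h_{n-2}=2xh_{n-1}-\sqrt{2n}\,h_n,\qquad\sqrt{2n+4}\,h_{n+2}=2xh_{n+1}-\sqrt{2n+2}\,h_n .$$
Integrate against $h_n^4$ and insert the moments above, at indices $n$ and $n+1$ respectively. The two outer expressions in (27) become
$$\begin{aligned}G_{n,2}&=(2n+1)\Sigma_n+n(8n+1)I_n-18n^3D_n\\&=(2n+1)\Sigma_{n+1}+(n+1)(8n+7)I_n-18(n+1)^3D_{n+1}.\end{aligned}\tag{29}$$
Their equality is the recurrence
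$$(n+1)^3D_{n+1}=n^3D_n+\tfrac49(2n+1)I_n,\qquad I_0=\frac1{\pi\sqrt3},\tag{30}$$
where $n^3D_n=0$ at $n=0$. It determines all $I_n$ and shows that $D_n>0$. By (28), $G_{n,1}>0$ for $n\ge1$.

Next, $nD_n\ge\frac58I_n$ for all $n\ge1$. This holds at $n=1$, where $D_1=\frac49I_0$ and $I_1=\frac59I_0$. The claim at $n+1$ is equivalent to $(n+\frac{13}8)D_{n+1}\ge\frac58I_n$. By (30) and the claim at $n$, it follows from
$$(45n^2+64n+32)(8n+13)-360(n+1)^3=17n^2+8n+56>0 .$$

Finally, (29) and (30) give
$$G_{n+1,2}-G_{n,2}=2\Sigma_{n+1}+2(n+1)I_n-(n+1)(8n+9)D_{n+1}.$$
Taking one more difference, for $n\ge1$,
$$\begin{aligned}(n+1)^2(G_{n+1,2}-2G_{n,2}+G_{n-1,2})&=(6n^2+6n-1)\,nD_n-\tfrac49n(7n+8)I_n\\&\ge\tfrac1{72}(46n^2+14n-45)I_n>0 .\end{aligned}$$
Since $G_{0,2}=G_{1,2}=0$, we conclude that $G_{n,2}>0$ for $n\ge2$.

### 5.3. Stability of localized modes

The leading coefficients of the Hermite polynomials give, as in Ref. [1],
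$$A_{n+m}\sim\frac{(\Omega^2/8)^{2n+m}e^{-\Omega^2/8}}{\sqrt{2\pi}\,n!\,(n+m)!},\qquad A_n,\ A_{n-m},\ b_m=O(\Omega^{-2})A_{n+m}.\tag{31}$$
Put $\tau=3\varepsilon^2/(2\Omega^2)$, so that $\frac32\eta^2=\varepsilon^2\tau$. Let $\varepsilon^4\mathcal D_m$ be the discriminant of $M_m$. The remainder in (8) is $\varepsilon^2\tau\,O(\eta)$, uniformly in $\Omega$.

For every $m=1,\dots,n$, Eqs. (9), (26) and (31) show that
$$\mathcal D_m=4A_{n+m}^2(1+o(1))>0\qquad\text{if }\ \tau=o(A_{n+m}).\tag{32}$$
For $m=1,2$ with $m\le n$, Eq. (27) gives the more precise formula
$$\mathcal D_m=F_+F_-+O(\Omega^{-1}+\eta)(A_{n+m}+\tau)^2,\qquad F_\pm=2\sigma(-1)^mA_{n+m}+\tau G_{n,m}\big(\rho_-^{-1}\pm\rho_+^{-1}\big)^2.\tag{33}$$

Let $l=1$ if $\sigma=1$, and $l=2$ if $\sigma=-1$. For $m\in\{1,2\}$ different from $l$, both factors exceed $c(A_{n+m}+\tau)$, since $G_{n,m}>0$ and $\rho_+>\rho_-$. This block has real eigenvalues whenever $\eta$ and $1/\Omega$ are small.

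For $m=l$, the factors vanish at two different constant multiples of $A_{n+l}$. Their product is negative exactly between these values of $\tau$. Outside fixed relative neighborhoods of the two zeros, the product dominates the error in (33). While $\tau=O(A_{n+l})$, all blocks with $m>l$ have real eigenvalues by (31) and (32).

Since $N=\frac23\Omega^2\tau\,(1+O(\eta^2))$, the two zeros correspond asymptotically to the norms
$$N_\pm=\frac{32\,(\Omega^2/8)^{2n+l+1}\,e^{-\Omega^2/8}}{3\sqrt{2\pi}\;n!\,(n-l)!\;G_{n,l}\,(\rho_+\mp\rho_-)^2}.\tag{34}$$
Here $\rho_\pm$ are taken at $m=l$, and $G_{n,l}$ is given by (28)–(30). We have proved the following.

**Theorem 4.** *Let $P=\sigma\cos\Omega x$, $n\ge1$ and $0<\vartheta<1$. Put $l=1$ for $\sigma=1$ and $l=2$ for $\sigma=-1$. There is $\delta_0>0$ such that the following holds on $\Gamma_n$ for all sufficiently large $\Omega$.*

*(a) If $n\ge l$, the LMs are stable for $0<N<(1-\vartheta)N_-$ and unstable for $(1+\vartheta)N_-<N<(1-\vartheta)N_+$.*

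*(b) If $l\le n\le2$, they are stable again for $(1+\vartheta)N_+<N<\delta_0\Omega$.*

*(c) If $n=1$ and $\sigma=-1$, they are stable for all $0<N<\delta_0\Omega$.*

For example, for $n=1$ and $P=\cos\Omega x$,
$$N_\pm=12\sqrt{6\pi}\,(3\pm2\sqrt2)\,(\Omega^2/8)^4e^{-\Omega^2/8}.$$
At $\Omega=16$ these leading-order values are about $10^{-7}$ and $4\cdot10^{-6}$. An interval of this size would not be visible in the stability diagrams of Ref. [1].

## 6. Conclusion

We have determined the range of validity of the stabilization effect found in Ref. [1]. For a high branch $\Gamma_n$, the frequency axis splits into three parts. Below $4\sqrt{2n}$, the small-amplitude modes are unstable at most frequencies. Between $4\sqrt{2n}$ and $(4+2\sqrt2)\sqrt n$, they are stable except in very narrow windows, the last of which is located by the first zero of the Airy function. Above the explicit value $\Omega_n^*$ they are always stable, and this holds for every $n\ge1$ and for a broad class of zero-mean lattices.

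For a rapidly oscillating cosine lattice, the stability interval adjacent to the linear limit ends at the exponentially small norm $N_-$. At this norm the effective quintic nonlinearity offsets the splitting produced by the lattice. Among the excited branches, the only exception is $\Gamma_1$ with $P=-\cos\Omega x$. Outside one exponentially small interval, $\Gamma_1$ and $\Gamma_2$ are stable up to norms proportional to $\Omega$.

All these results concern linear stability. Nonlinear stability, and the behavior of the branches with $n\ge3$ beyond $N_+$, are not addressed here.
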